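\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Dat}{\mathcal{D}}
\newcommand{\Rthree}{{}^{(3)}\!R}

\title{Big Bang defect as spacetime fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The curvature singularity of the Friedmann solution can be replaced by a
spacetime defect, a hypersurface on which the metric is smooth but
degenerate. We determine all smooth solutions of this kind, in vacuum or
with a barotropic perfect fluid, whose lapse function has only zeros of
finite order in time. No symmetry is assumed and the defect may have any
shape. The curvature is automatically finite, and the solution is a
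pull-back of the ordinary Cauchy development of one time slice (globally,
if the slices are compact). At a spacelike defect with a sign change of the
lapse, the two sides of the Big Bang are exact copies of each other. The
maximal two-sided cosmologies are in one-to-one correspondence with the
initial data sets of general relativity, and the defect bounce is
nonlinearly stable. The classification fails without the finite-order
condition. A corresponding result for defect wormholes is also given.
\end{abstract}

\noindent\emph{Keywords}: General relativity; big bang theory; degenerate
metrics; Cauchy problem.

\section{Introduction}
\label{sec:intro}

Traced backwards in time, the Friedmann solution reaches infinite density
and curvature. The singularity theorems show that some breakdown persists
when homogeneity and isotropy are given up~\cite{HawkingEllis}. A proposal
for removing the Big Bang singularity should therefore be tested on
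solutions without symmetry.

Klinkhamer's proposal~\cite{K2019,K2020}, reviewed in
Refs.~\cite{Review,K2026}, keeps the Einstein equation and ordinary matter
but lets the determinant of the metric vanish on a spacelike hypersurface,
the ``spacetime defect.'' The field equation is imposed there by continuous
extension, following Einstein and Rosen~\cite{EinsteinRosen} and
Horowitz~\cite{Horowitz}. The result is a homogeneous and isotropic
cosmology with finite curvature and two sides, called ``worlds.''

Several things are known beyond this solution. Horowitz~\cite{Horowitz}
observed that the pull-back of an ordinary solution by a smooth map gives a
degenerate solution. Klinkhamer and Wang~\cite{KWpert} obtained linear
perturbations that are finite at the defect and even in time. A parity
restriction on Klein--Gordon solutions near a spatial defect was found by
Klinkhamer and Sorba~\cite{KSorba}. Geodesic congruences were studied in
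Refs.~\cite{Battista,Wang} and further families of degenerate metrics in
Refs.~\cite{Holdom,Dimaschko}. The 2026 account~\cite{K2026} combines the
cosmological defect with a wormhole defect, and a recent
comment~\cite{Azreg} objects to the odd scale factor of Ref.~\cite{K2019},
though not to the even one used here.

These works construct solutions. They do not say what the \emph{general}
solution is, and the usual uniqueness theorem does not apply, because the
equations are singular at the defect. A less symmetric defect might have
infinite curvature, or might join two different worlds.

We settle these questions for smooth solutions whose lapse has only zeros
of finite order in time. There are three results.
\begin{enumerate}
\item The curvature of \emph{every} such solution is finite at the defect
(Theorem~\ref{thm:finite}).
\item Every such solution is a pull-back of the Cauchy development of one
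time slice (Theorem~\ref{thm:pullback}). For this class, we thus obtain the
converse of Horowitz' observation.
\item At a spacelike defect where the lapse changes sign, the two worlds
are identical at the full nonlinear level, and they are parametrized by
arbitrary initial data (Theorems~\ref{thm:normal} and~\ref{thm:worlds}).
\end{enumerate}
The second result makes rigorous, for a lapse with zeros, the familiar
picture of Hamiltonian evolution as the motion of a slice through one
spacetime~\cite{HKT}. We know of no earlier proof in this setting, where
the four-metric does not itself supply that spacetime.

Section~\ref{sec:basics} fixes the notation and lists the standard facts
that we use, and Sec.~\ref{sec:FLRWK} recalls the symmetric solution. The
general solution is derived in Sec.~\ref{sec:general} and applied to the
two worlds in Sec.~\ref{sec:worlds}. Section~\ref{sec:sharp} shows that the
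finite-order condition cannot be dropped, and Sec.~\ref{sec:conclusion}
concludes. Pressureless matter is treated in Appendix~\ref{app:dust} and
defect wormholes in Appendix~\ref{app:wormhole}.

\section{Basics}
\label{sec:basics}

\subsection{Preliminary remarks}

We set $8\pi G=1$, take the speed of light equal to one, and use the
signature $(-+++)$ with the curvature conventions of Wald~\cite{Wald}.
Greek indices are spacetime indices and Latin indices are spatial.
``Smooth'' means $C^\infty$.

The matter is a perfect fluid whose density $\rho$ takes values in an open
interval, on which the smooth equation of state $P(\rho)$ satisfies
\begin{equation}
\label{eq:eos}
\rho+P>0\,,\qquad 0<c_s^2\equiv \frac{dP}{d\rho}\le 1\,.
\end{equation}
This covers $P=w\rho$ with $0<w\le1$, and radiation in particular. The
cosmological constant $\Lambda$ is arbitrary. The vacuum case is obtained
by omitting the fluid variables throughout.

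\subsection{Degenerate metrics and field equations}
\label{subsec:fieldeqs}

A \emph{solution} is a triple $\Psi=(g,\rho,U)$ of a smooth symmetric
tensor, a smooth function, and a smooth 1-form on a four-manifold $M$, with
two properties. First, the set $M^\circ$ where $\det g\ne0$ is dense.
Second, on $M^\circ$ the metric is Lorentzian and
\begin{equation}
\label{eq:einstein}
R_{\mu\nu}=(\rho+P)\,U_\mu U_\nu
+\Big[\tfrac12(\rho-P)+\Lambda\Big]g_{\mu\nu}\,,\qquad
g^{\mu\nu}U_\mu U_\nu=-1\,.
\end{equation}
This is the continuous-extension prescription of
Refs.~\cite{Horowitz,Review}. By continuity, the Einstein equation
multiplied by $(\det g)^2$, which is the ``extended'' equation of
Ref.~\cite{K2026}, then holds on all of $M$. The \emph{defect} is the set
$M\setminus M^\circ$.

We consider metrics with a three-dimensional spacelike tangent subspace at
every point. Near any point, and near any two-sided spacelike hypersurface,
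there is then a function $t$ whose level sets $\Sigma_t$ carry a Riemannian
metric $h$. There is a unique vector field orthogonal to these slices on
which $dt=1$. It is smooth, since its construction uses only the inverse of
$h$. Taking its flow lines, the \emph{normal lines}, as lines of constant
$x$ gives
\begin{equation}
g=g_{00}\,dt^2+h_{ij}\,dx^i dx^j\,,\qquad U=U_0\,dt+u_i\,dx^i\,.
\end{equation}
The normalization of $U$ reads $U_0^2=-g_{00}L^2$, with
$L\equiv(1+h^{ij}u_iu_j)^{1/2}$. Hence $N\equiv-U_0/L$ is a \emph{smooth}
lapse function, and
\begin{equation}
\label{eq:adm}
g=-N^2dt^2+h_{ij}\,dx^idx^j\,,\qquad U=-LN\,dt+u_i\,dx^i\,.
\end{equation}
In vacuum, we assume that a smooth $N$ with $g_{00}=-N^2$ is given, as is
the case for a smooth tetrad with $e^0=N\,dt$. The lapse may have either
sign, and the defect is its zero set.

On $M^\circ$, we define the future unit normal and the extrinsic curvature
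by
\begin{equation}
\label{eq:K}
n=\frac1N\,\partial_t\,,\qquad K_{ij}=\frac{1}{2N}\,\partial_t h_{ij}\,.
\end{equation}
With this time orientation, the fluid velocity is future directed. We say
that the solution is of \emph{finite order} if, for each $x$, the function
$t\mapsto N(t,x)$ has a nonzero derivative of some order at each of its
zeros. The order may vary from point to point.

\subsection{Cauchy problem of standard general relativity}
\label{subsec:cauchy}

An \emph{initial data set} $\Dat=(h,K,\rho,u)$ on a three-manifold $\Sigma$
is a smooth solution of the constraints
\begin{subequations}\label{eq:constraints}
\begin{align}
\Rthree+(\tr K)^2-K_{ij}K^{ij}&=2\big[(\rho+P)L^2-P+\Lambda\big]\,,\\
D_jK^j{}_i-D_i\tr K&=-(\rho+P)\,L\,u_i\,,
\end{align}
\end{subequations}
where $D_i$ is the covariant derivative of $h$. A \emph{development} of
$\Dat$ is a nondegenerate solution with a Cauchy hypersurface that carries
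these data. Nondegenerate solutions are marked by a bar. We use the
following standard facts~\cite{CBG,CBbook,FriedrichRendall,HawkingEllis}.
\begin{itemize}
\item[(C1)] There is a maximal development $(\bar M,\bar\Psi)$, unique up
to isometry, into which every development embeds. It is also the maximal
development of the data on any other of its spacelike Cauchy hypersurfaces.
Nondegenerate solutions with the same data near a point are isometric near
that point. (Isometries are understood to preserve $\rho$, $U$, and the
time orientation.)
\item[(C2)] A smooth one-parameter family of data has, near any point and
any parameter value, a family of local developments on a common domain that
is jointly smooth in the parameter and the coordinates.
\item[(C3)] For compact $\Sigma$, any compact region of the development
depends continuously on the data (Cauchy stability).
\end{itemize}
To see (C2), recall that in wave coordinates the equations form a
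quasilinear symmetric hyperbolic system for $(g,\partial g,\rho,U)$. The
system remains symmetric hyperbolic if the parameter is counted as an extra
space coordinate. One cuts off the data outside a ball and solves. The
gauge conditions then propagate, for each parameter value, in the domain of
dependence of the ball.

Finally, given a spacelike Cauchy hypersurface $\Sigma\subset\bar M$, there
is a smooth splitting~\cite{BernalSanchez}
\begin{equation}
\label{eq:split}
\bar M=\mathbb R\times\Sigma\,,\qquad
\bar g=-\beta^2d\theta^2+\bar h_\theta\,,\qquad \beta>0\,,
\end{equation}
whose level sets are Cauchy hypersurfaces, with $\Sigma=\{\theta=0\}$.

\section{FLRWK cosmological solution}
\label{sec:FLRWK}

For $P=\rho/3$ and $\Lambda=0$, the Friedmann--Lema\^itre--Robertson--Walker
(FLRW) solution is replaced in Refs.~\cite{K2020,Review} by the
Klinkhamer (FLRWK) solution
\begin{equation}
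\label{eq:FLRWK}
N=\frac{t}{\sqrt{t^2+b^2}}\,,\qquad
h_{ij}=\frac{\sqrt{t^2+b^2}}{b}\,\delta_{ij}\,,\qquad
\rho=\frac{3}{4(t^2+b^2)}\,,\qquad u=0\,,
\end{equation}
with $b>0$. This is the pull-back of the Friedmann solution
$\bar h_{ij}=(1+\tau/b)\,\delta_{ij}$ by the map
\begin{equation}
\label{eq:fold}
\tau=\sqrt{t^2+b^2}-b\,,
\end{equation}
which folds the $t$-axis onto the half-line $\tau\ge0$. The extrinsic
curvature~\eqref{eq:K} equals $\delta_{ij}/(2b)$ and is smooth at $t=0$.

Had we used the normal that points towards increasing $t$, we would have
obtained $\operatorname{sgn}(t)\,K_{ij}$. This is the discontinuity
discussed in Refs.~\cite{Battista,Wang}. Standard general relativity reads
such a jump as a thin shell~\cite{Feng,Baines}. We adopt the prescription
of Sec.~\ref{subsec:fieldeqs} and determine what follows from it.

\section{General defect solution}
\label{sec:general}

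\subsection{Absence of a curvature singularity}

The definition~\eqref{eq:K} suggests that $K$ diverges at a general defect.
The field equations prevent this.

\begin{theorem}
\label{thm:finite}
For a solution of finite order, $K_{ij}$ extends smoothly across the
defect. So do all components of the Riemann tensor in the frame
$(n,\partial_i)$, and hence all scalar polynomials in the Riemann tensor.
\end{theorem}

\begin{proof}
On $M^\circ$, for either sign of $N$, the $3+1$ decomposition gives
\begin{equation}
R^i{}_j=\Rthree^i{}_j+\frac1N\,\partial_tK^i{}_j+(\tr K)\,K^i{}_j
-\frac1N\,D^iD_jN\,.
\end{equation}
Put $p^i{}_j\equiv\sqrt h\,K^i{}_j$, with $\sqrt h\equiv(\det h)^{1/2}$.
Since $\partial_t\sqrt h=N\sqrt h\,\tr K$, Eqs.~\eqref{eq:K}
and~\eqref{eq:einstein} become
\begin{subequations}\label{eq:p}
\begin{align}
\label{eq:pA}
N\,p^i{}_j&=A^i{}_j\equiv\tfrac12\sqrt h\,h^{ik}\partial_th_{kj}\,,\\
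\label{eq:pB}
\partial_tp^i{}_j&=B^i{}_j\equiv\sqrt h\,\Big\{D^iD_jN
+N\Big[(\rho+P)u^iu_j+\big(\tfrac12(\rho-P)+\Lambda\big)\delta^i_j
-\Rthree^i{}_j\Big]\Big\}\,.
\end{align}
\end{subequations}
The terms quadratic in $K$ have been absorbed, and $A$ and $B$ are smooth
on all of $M$.

Fix $x$. The zeros of $N(\cdot,x)$ are isolated. Near one of them,
$N=(t-t_*)^k\alpha(t)$ with $\alpha(t_*)\ne0$. By \eqref{eq:pB}, $p$ is
bounded on both sides of $t_*$. By \eqref{eq:pA}, $A$ is then
$O(|t-t_*|^k)$, so that $A/(t-t_*)^k$ is smooth in $t$. Therefore $p=A/N$
extends smoothly along each normal line, and \eqref{eq:pB} holds along the
whole line.

Given $(t_0,x_0)$, choose $t_1$ close to $t_0$ with $N(t_1,x_0)\ne0$. For
$(t,x)$ near $(t_0,x_0)$, we have
\begin{equation}
p(t,x)=\frac{A(t_1,x)}{N(t_1,x)}+\int_{t_1}^tB(t',x)\,dt'\,,
\end{equation}
which is jointly smooth in $(t,x)$. Thus $K$ is smooth.

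The Riemann tensor follows from the Gauss and Codazzi equations and the
definition of the Ricci tensor:
\begin{subequations}
\begin{align}
R_{ijkl}&=\Rthree_{ijkl}+K_{ik}K_{jl}-K_{il}K_{jk}\,,\\
R_{ijk\mu}n^\mu&=D_iK_{jk}-D_jK_{ik}\,,\\
R_{\mu i\nu j}n^\mu n^\nu&=h^{kl}R_{kilj}-R_{ij}\,.
\end{align}
\end{subequations}
The right-hand sides are smooth, with $R_{ij}$ given by
\eqref{eq:einstein}. The inverse metric in this frame is
$\operatorname{diag}(-1,h^{ij})$, which is smooth as well.
\end{proof}

The constraints~\eqref{eq:constraints} hold on the dense set $M^\circ$ and
hence everywhere. Every slice $\Sigma_t$, whether or not it meets the
defect, therefore carries an ordinary initial data set $\Dat_t$, and
$\Dat_t$ is smooth in $t$. The next task is to show that these data sets
all belong to the same spacetime.

\subsection{Mathematics: Linearized uniqueness}

We need the fact that a linear perturbation with pure-gauge data is pure
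gauge. This is well known in vacuum~\cite{FischerMarsden,Petersen}. We
include a proof that covers the fluid and allows for parameters. In this
subsection, $\Psi$ is nondegenerate and the bars are omitted.

Let $S$ be a spacelike hypersurface with future unit normal $n$. A
perturbation $\dot\Psi$ changes the data on $S$ by an amount
$\delta\Dat[\dot\Psi]$. For a vector field $X$, the quantity
$\delta\Dat[\Lie_X\Psi]$ is the rate of change of the data when $S$ is
moved by the flow of $X$. It depends only on $X|_S$. For $X|_S=fn$, we call
it $\mathcal V[f]$.

\begin{lemma}
\label{lem:lin}
Let $\dot\Psi$ solve the linearization of \eqref{eq:einstein} around
$\Psi$, and suppose that $\delta\Dat[\dot\Psi]=\mathcal V[f]$. Then, near
any point of $S$, there is a vector field $X$ with
\begin{equation}
\dot\Psi=\Lie_X\Psi\,,\qquad X|_S=fn\,.
\end{equation}
If $\Psi$, $\dot\Psi$, and $f$ depend smoothly on a parameter, so does $X$,
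on a domain that is locally independent of the parameter.
\end{lemma}

\begin{proof}
Define $X$ by the linear wave equation
\begin{equation}
\label{eq:X}
\Box X_\mu+R_\mu{}^\nu X_\nu
=\nabla^\nu\big(\dot g_{\mu\nu}-\tfrac12g_{\mu\nu}\tr\dot g\big)\,.
\end{equation}
The initial values are $X|_S=fn$ and the unique $\nabla_nX$ for which
$(\Lie_Xg)(n,\cdot)=\dot g(n,\cdot)$ on $S$. The difference
\begin{equation}
(\gamma,\sigma,v)\equiv\dot\Psi-\Lie_X\Psi
\end{equation}
solves the linearized equations and has $\delta\Dat=0$. By \eqref{eq:X}, it
obeys the gauge condition
$\nabla^\nu(\gamma_{\mu\nu}-\frac12g_{\mu\nu}\tr\gamma)=0$.

We first show that all its Cauchy data vanish. On $S$, we have
$\gamma_{ij}=\delta h_{ij}=0$ and $\gamma(n,\cdot)=0$, so $\gamma=0$. Then
$\frac12\nabla_n\gamma_{ij}=\delta K_{ij}=0$. The gauge condition reduces
on $S$ to $\nabla_n\gamma_{ni}=0$ and
$\nabla_n\gamma_{nn}+h^{ij}\nabla_n\gamma_{ij}=0$, so $\nabla\gamma=0$.
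Moreover, $\sigma=0$ and $v_i=0$. The linearized normalization
\begin{equation}
\label{eq:linnorm}
2\,U^\mu v_\mu=\gamma_{\mu\nu}U^\mu U^\nu
\end{equation}
then gives $v(n)=0$.

Next, put $\chi\equiv\sigma/(\rho+P)$ and
$\omega_\mu\equiv v_\mu+U_\mu U^\nu v_\nu$, so that $\omega$ is orthogonal
to $U$. By \eqref{eq:linnorm}, $v$ is determined by $\omega$ and $\gamma$.
Write $\simeq$ for equality up to terms linear in
$Z\equiv(\gamma,\nabla\gamma,\chi,\omega)$ with smooth coefficients. The
linearized Einstein equation in the above gauge, and the linearized Euler
equations that follow from it, read
\begin{subequations}
\begin{align}
\Box\gamma_{\mu\nu}&\simeq0\,,\\
U^\mu\nabla_\mu\chi+\nabla_\mu\omega^\mu&\simeq0\,,\\
U^\mu\nabla_\mu\omega_\nu
+c_s^2\,(\delta^\mu_\nu+U^\mu U_\nu)\nabla_\mu\chi&\simeq0\,.
\end{align}
\end{subequations}
The last two equations show that the current
\begin{equation}
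J^\mu=\tfrac12\big(c_s^2\chi^2+\omega^\nu\omega_\nu\big)U^\mu
+c_s^2\,\chi\,\omega^\mu
\end{equation}
has divergence $O(|Z|^2)$. It is future directed and causal, because
$c_s^2|\chi||\omega|\le\frac12(c_s^2\chi^2+|\omega|^2)$ for $c_s\le1$.

Add to $J$ the unit-mass Klein--Gordon energy currents, taken with respect
to $U$, of the coordinate components of $\gamma$. The total current still
has divergence $O(|Z|^2)$, and its flux density through spacelike
hypersurfaces is comparable to $|Z|^2$. Gr\"onwall's inequality in a
lens-shaped domain with spacelike boundary gives $Z=0$.

The same lens serves for nearby values of a parameter, and the solution of
\eqref{eq:X} in it depends smoothly on the parameter.
\end{proof}

\subsection{Defect solution as pull-back}

\begin{theorem}
\label{thm:pullback}
Let $\Psi$ be a solution of the form \eqref{eq:adm} for which $K$ extends
smoothly, for instance a solution of finite order. Let $(\bar M,\bar\Psi)$
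be the maximal development of $\Dat_{t_0}$.
\begin{enumerate}
\item[(a)] There is a smooth map $\Phi$ from a neighborhood of
$\Sigma_{t_0}$ to $\bar M$, equal on $\Sigma_{t_0}$ to the embedding of the
initial data, such that
\begin{equation}
\label{eq:pullback}
\Psi=\Phi^*\bar\Psi\,,\qquad \partial_t\Phi=N\,\bar n\,.
\end{equation}
Here, $\bar n$ is the future unit normal of the image of $\Sigma_t$.
\item[(b)] If $M=I\times\Sigma$, with $I$ an open interval and $\Sigma$
compact, then $\Phi$ exists on all of $M$ and embeds every $\Sigma_t$ as a
Cauchy hypersurface of $\bar M$.
\end{enumerate}
Conversely, $K$ is smooth whenever \eqref{eq:pullback} holds.
\end{theorem}

\begin{proof}
The idea is to develop each slice separately and to show, by the
deformation method of Moser~\cite{Moser}, that the development does not
depend on the slice.

\emph{Step 1: A family of spacetimes.} Fix $x_0$ and a small ball $S$
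around it. By (C2), there is a smooth family of nondegenerate solutions
$\bar\Psi^{(t)}$, for $t$ near $t_0$, on a fixed domain
$(-\epsilon,\epsilon)\times S$, with data $\Dat_t$ on $\{0\}\times S$. The
derivative $\partial_t\bar\Psi^{(t)}$ solves the linearized equations, and
its linearized data are $\partial_t\Dat_t$. We claim that
\begin{equation}
\label{eq:key}
\partial_t\Dat_t=\mathcal V^{(t)}\big[N(t,\cdot)\big]\,,
\end{equation}
where $\mathcal V^{(t)}$ is computed in $\bar\Psi^{(t)}$.

If $N(t,x)\ne0$, then $\Psi$ is itself a nondegenerate solution near
$(t,x)$, with data $\Dat_t$ on $\Sigma_t$. By (C1), it is locally isometric
to $\bar\Psi^{(t)}$, and the isometry fixes the slice and its future
normal. In $M$, the flow of $\partial_t=Nn$ changes the data at the rate
$\partial_t\Dat_t$. This proves \eqref{eq:key} on $M^\circ$. Both sides are
smooth in $(t,x)$ and $M^\circ$ is dense, so \eqref{eq:key} also holds on
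the defect.

\emph{Step 2: The family is trivial.} Lemma~\ref{lem:lin} provides a smooth
family of vector fields $X_t$ with
\begin{equation}
\partial_t\bar\Psi^{(t)}=\Lie_{X_t}\bar\Psi^{(t)}\,,\qquad
X_t\big|_{\{0\}\times S}=N(t,\cdot)\,\bar n\,.
\end{equation}
Shrinking the domain, let $\psi_t$ solve
$\partial_t\psi_t=-X_t\circ\psi_t$ with $\psi_{t_0}=\mathrm{id}$. Then
\begin{equation}
\partial_t\big(\psi_t^*\bar\Psi^{(t)}\big)
=\psi_t^*\big(\partial_t\bar\Psi^{(t)}-\Lie_{X_t}\bar\Psi^{(t)}\big)=0\,.
\end{equation}
The inverse $\phi_t\equiv\psi_t^{-1}$ therefore satisfies
$\phi_t^*\bar\Psi^{(t_0)}=\bar\Psi^{(t)}$ and
$\partial_t\phi_t=d\phi_t(X_t)$. Put
\begin{equation}
\Phi(t,x)\equiv\phi_t(0,x)\,.
\end{equation}
Since $\phi_t$ is an isometry, the slice $\Phi(t,\cdot)$ carries the data
$\Dat_t$ and $\partial_t\Phi=N\bar n$. The pull-backs of the metric, the
density, and the velocity 1-form are then $-N^2dt^2+h$, $\rho$, and
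$-LN\,dt+u$, which is \eqref{eq:adm}. By (C1), we may regard
$\bar\Psi^{(t_0)}$ near $(0,x_0)$ as part of $\bar M$.

\emph{Step 3: Patching.} Let $E_i\equiv\partial_i\Phi$. The identities
$\bar\nabla_tE_i=\bar\nabla_i\partial_t\Phi$, $\bar g(\bar n,E_i)=0$, and
$\bar g(\bar n,\bar n)=-1$ give
\begin{equation}
\label{eq:frame}
\partial_t\Phi=N\bar n\,,\qquad
\bar\nabla_t\bar n=(D^iN)\,E_i\,,\qquad
\bar\nabla_tE_i=(\partial_iN)\,\bar n+NK^j{}_i\,E_j\,.
\end{equation}
For fixed $x$, this is a closed system of ordinary differential equations
for $(\Phi,\bar n,E_i)$ with smooth coefficients. The local maps, taken on
product neighborhoods, have the same initial values at $t_0$ and so agree
on overlaps. This proves (a).

\emph{Step 4: Compact slices.} For compact $\Sigma$, the map of part (a) is
defined for $|t-t_0|<\epsilon$. For small $\epsilon$, each
$\Phi(\Sigma_t)$ is a spacelike graph over $\Sigma$ in the
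splitting~\eqref{eq:split}. Such a graph is a Cauchy hypersurface: an
inextendible causal curve takes all values of $\theta$, the graph is
bounded, and every crossing is from below.

Suppose that $\Phi$ has been constructed, with Cauchy slices, on an open
interval that has an endpoint $t_*\in I$. Apply part (a) at $t_*$, and
choose $t'$ in the overlap of the two intervals. By (C1), both targets are
maximal developments of $\Dat_{t'}$. Identify them so that the two maps
agree on $\Sigma_{t'}$. By \eqref{eq:frame}, the maps agree on the whole
overlap, so $\Phi$ extends past $t_*$. This proves (b).

For the converse, note that \eqref{eq:pullback} makes $\Phi(t,\cdot)$ a
smooth family of spacelike immersions. Their second fundamental form is
smooth and equals $K$ on $M^\circ$.
\end{proof}

We add two remarks. First, every scalar built from the curvature, the
matter fields, and any number of covariant derivatives is the pull-back of
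a smooth function on $\bar M$. It is therefore smooth at the defect.

Second, the defect need not be a hypersurface. Take any function $f(t,y)$
with spacelike graphs $\theta=f(t,\cdot)$ in \eqref{eq:split} and with
$\partial_tf\ne0$ on a dense set. Horowitz' construction gives a solution
with defect $\{\partial_tf=0\}$, which may cross itself, close up, or
consist of isolated points. Theorem~\ref{thm:pullback} covers all these
cases.

\subsection{Singularity theorems}

For compact slices, Theorem~\ref{thm:pullback} shows that a defect of
finite order never leads beyond the ordinary maximal development. The
singularity theorems can thus be applied in $\bar M$.

\begin{corollary}
\label{cor:hawking}
Let $M=I\times\Sigma$ with $\Sigma$ compact, and let the solution be of
finite order. Suppose that $\Lambda\le0$, that the equation of state obeys
$\rho+3P\ge0$, and that $\tr K\ge C>0$ on $\Sigma_{t_0}$. If
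$N(\cdot,x)\ge0$ on $[t_1,t_0]$, then
\begin{equation}
\int_{t_1}^{t_0}N(t,x)\,dt\le\frac3C\,.
\end{equation}
\end{corollary}

\begin{proof}
Parametrized by $\int N\,dt$, the curve $\Phi(\cdot,x)$ has the continuous
unit tangent $\bar n$. It is a timelike curve of the stated length that
ends on a Cauchy hypersurface of $\bar M$. The assumptions give
$\bar R_{\mu\nu}\xi^\mu\xi^\nu\ge0$ for timelike $\xi$. By Hawking's
theorem (Theorem~9.5.1 of Ref.~\cite{Wald}), no such curve is longer than
$3/C$.
\end{proof}

Every normal line with a longer past must therefore pass through a sign
change of the lapse. In this class of solutions, the sign change in
\eqref{eq:FLRWK} is the only way for a defect to avoid the Big Bang
singularity.

\section{Relation between the two worlds}
\label{sec:worlds}

\subsection{Normal form at the defect}

Let $\Sigma_0$ be a connected two-sided spacelike hypersurface on which
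$\det g$ vanishes to the constant order $2k$. We call it a \emph{defect of
order $k$}. In a slicing with $\Sigma_0=\{t=0\}$, we have
\begin{equation}
N=t^k\,\alpha(t,x)\,,\qquad \alpha(0,x)\ne0\,,
\end{equation}
so the solution is of finite order near $\Sigma_0$.

For such a defect, the smoothness of $U$ follows from that of $g$, $\rho$,
and the energy-momentum tensor. Indeed, $U\otimes U$ and $L$ are then
smooth. Take a smooth square root $N=t^k\alpha$ of $-g_{00}$, and choose
the sign of $U$ on each side so that $U_0=-LN$. Then $Nu_i=-U_0u_i/L$ is
smooth and $O(t^k)$, so $u_i$ is smooth.

\begin{theorem}
\label{thm:normal}
Let $\Sigma_0$ be a defect of order $k$. Write the development of its data
in Gaussian coordinates, $\bar g=-d\tau^2+\bar h_{ij}(\tau,y)\,dy^idy^j$.
There are smooth coordinates $(T,y)$ on a neighborhood of $\Sigma_0$ in $M$
in which $\Psi$ is the pull-back of $\bar\Psi$ by
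\begin{equation}
\label{eq:tauT}
\tau=\varepsilon\,\frac{T^{k+1}}{k+1}\,,\qquad \varepsilon=\pm1\,.
\end{equation}
In particular,
\begin{equation}
\label{eq:normal}
g=-T^{2k}\,dT^2+\bar h_{ij}\big(\tau(T),y\big)\,dy^idy^j\,.
\end{equation}
\end{theorem}

\begin{proof}
Take $\Phi$ from Theorem~\ref{thm:pullback}(a). The function
$\tau\circ\Phi$ vanishes at $t=0$. Its $t$-derivative is
$t^k\alpha\,d\tau(\bar n)$, and $d\tau(\bar n)=1$ at $t=0$. Hence
\begin{equation}
\label{eq:m}
\tau\circ\Phi=\frac{t^{k+1}}{k+1}\,m(t,x)\,,\qquad m(0,x)=\alpha(0,x)\,,
\end{equation}
with $m$ smooth. Put $\varepsilon=\operatorname{sgn}\alpha(0,x)$ and
$T=t\,|m|^{1/(k+1)}$. The map $(t,x)\mapsto(T,y\circ\Phi)$ is the identity
on $\Sigma_0$ and has an invertible differential there. It thus defines
coordinates near $\Sigma_0$, in which $\Phi$ is given by \eqref{eq:tauT}.
\end{proof}

For even $k$, the map $\Phi$ is a local homeomorphism, and the defect
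disappears if $\tau$ is used as a coordinate. For odd $k$, the map is a
fold and $T\to-T$ is an exact symmetry of $(g,\rho,U)$. The future
direction then points away from the defect on both sides, or towards it on
both sides. Replacing $(N,U)$ by $(-N,-U)$ if necessary, we assume the
former, so that $\varepsilon=+1$. This orientation agrees with the
``thermodynamic time'' $|t|$ of Ref.~\cite{Review}.

For $k=1$ and any $b>0$, the smooth substitution $t=T\sqrt{b+T^2/4}$ turns
\eqref{eq:normal} into
\begin{equation}
g=-\frac{t^2}{t^2+b^2}\,dt^2
+\bar h_{ij}\big(\sqrt{t^2+b^2}-b,\,y\big)\,dy^idy^j\,.
\end{equation}
Klinkhamer's \textit{Ansatz} for $g_{00}$ is thus completely general for
first-order defects, and the constant $b$ in it is a coordinate choice. The
invariant length scale of \eqref{eq:FLRWK} lies in the data, where
$K_{ij}=\delta_{ij}/(2b)$.

\subsection{Mirror worlds}

A \emph{defect cosmology of order $k$}, for odd $k$, is a solution on
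$M=W_-\cup\Sigma_0\cup W_+$ with the following properties. The defect
$\Sigma_0$ has order $k$, and the two open sets $W_\pm$ on its two sides
are nondegenerate and time oriented away from it. Every causal curve that
is past inextendible in $W_\pm$ has a past endpoint on $\Sigma_0$. We do
not require $\Sigma_0$ to be compact.

\begin{theorem}
\label{thm:worlds}
For every initial data set $\Dat$ on a connected three-manifold and every
odd $k$, there is a defect cosmology of order $k$ with data $\Dat$ on the
defect, such that:
\begin{enumerate}
\item[(a)] every defect cosmology of order $k$ with these data embeds in it
isometrically, and this maximal cosmology is unique up to isometry;
\item[(b)] each of its worlds is isometric to the future $I^+(\Sigma_0)$ of
the initial hypersurface in the maximal development of $\Dat$;
\item[(c)] it has a smooth involution that fixes $\Sigma_0$, exchanges
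$W_+$ and $W_-$, and preserves $g$, $\rho$, and $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Horowitz' construction: pull back \eqref{eq:split} by
$\theta=t^{k+1}$. The lapse is $(k+1)\beta\,t^k$, both worlds are copies of
$I^+(\Sigma_0)$, and the involution is $t\to-t$. Call this solution the
model.

Now take any defect cosmology of order $k$ with data $\Dat$. By
Theorem~\ref{thm:normal}, its world $W_+$ coincides near the defect with
the region $\tau>0$ of $\bar M$. It can therefore be joined smoothly to the
part $\theta\le0$ of $\bar M$. In the resulting nondegenerate solution,
every inextendible causal curve meets $\Sigma_0$. It does so only once,
since all crossings have the same direction. This solution is a development
of $\Dat$, so by (C1) the world $W_+$ embeds in $I^+(\Sigma_0)$. The
embedding preserves the normal geodesics of $\Sigma_0$ and is thus the
identity in Gaussian coordinates. The same holds for $W_-$.

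Use these embeddings to map $W_\pm$ into the two worlds of the model. Near
the defect, the combined map is the identity in the coordinates $(T,y)$ of
the two solutions, so it extends smoothly across $\Sigma_0$. This gives the
embedding in (a). If a second cosmology has the same embedding property,
the two compositions of the embeddings fix the data on $\Sigma_0$ and hence
are the identity, up to the involution (c). This gives uniqueness.
\end{proof}

By Theorem~\ref{thm:finite}, every defect cosmology has data on its defect.
Maximal defect cosmologies of a given order therefore correspond one-to-one
to initial data sets, up to isometry. They have all the local degrees of
freedom of one ordinary universe, and the second world adds none.

\subsection{Nonlinear stability}

The stability of the bounce was studied at linear order in
Ref.~\cite{KWpert}. We now obtain the nonlinear statement, with the
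three-torus $\mathbb T^3$ as spatial slice.

\begin{corollary}
\label{cor:stable}
Let $I$ be a bounded open interval symmetric about $0$, and let
$t_1\in I$. For radiation data on $\mathbb T^3$ that are sufficiently
$C^\infty$-close to those of \eqref{eq:FLRWK} at $t_1$, there is exactly
one solution of the form \eqref{eq:adm} on $I\times\mathbb T^3$ with these
data at $t_1$ and with $N=t/\sqrt{t^2+b^2}$. It is even in $t$ and tends to
\eqref{eq:FLRWK}, with all derivatives, as the perturbation tends to zero.
\end{corollary}

\begin{proof}
The function $s(t)\equiv\int_{t_1}^tN\,dt'$ is even. Measured from the
initial slice, its range lies in a compact interval of Friedmann proper
time that excludes the singularity. By (C3), the perturbed development has
Gaussian coordinates based on the initial slice throughout this interval,
and is close to the Friedmann solution there. Pulling back by $s(t)$ gives
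existence, evenness, and convergence.

By Theorems~\ref{thm:finite} and~\ref{thm:pullback}(b), any solution with
these data and this lapse is $\Phi^*\bar\Psi$. Since $D_iN=0$,
Eq.~\eqref{eq:frame} gives $\bar\nabla_t\bar n=0$. Thus $\Phi(t,x)$ is the
point at proper time $s(t)$ on the normal geodesic from $x$, which proves
uniqueness.
\end{proof}

A global statement holds for $\Lambda>0$ and $P=w\rho$. Smooth data on
$\mathbb T^3$ that are close enough, in a Sobolev norm, to expanding
spatially flat FLRW data have a future causally geodesically complete
development. This is due to Speck~\cite{Speck} for $0<w<1/3$ and to
Had\v{z}i\'c and Speck~\cite{HadzicSpeck} for $w=0$. By
Theorem~\ref{thm:worlds} and Appendix~\ref{app:dust}, every maximal defect
cosmology with such data has two future-complete worlds and a curvature
that is finite at every point. The future-stability theorems for
radiation~\cite{LVK,Oliynyk} carry over to both worlds in the same way.

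\subsection{Communication between the two worlds}

Reference~\cite{KWpert} describes signals that are triggered at $t<0$ and
observed at $t>0$. Reference~\cite{Review} argues, from assumptions on the
arrow of time in $W_-$, that realistic sources do not emit such signals.

For the closed classical systems considered here,
Theorem~\ref{thm:worlds}(c) gives an answer that needs no such assumptions.
Whatever happens at a point of $W_-$ also happens at its twin point in
$W_+$. This includes the process that produces a signal. A wave packet that
reaches the defect continues along the mirror image of its own path. A
packet that crosses the defect and keeps its spatial direction, as drawn in
Fig.~3 of Ref.~\cite{Review}, can occur only together with its mirror
image. Neither world can thus tell the other anything that has not happened
there already.

This conclusion does not extend to external sources imposed in one world
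only. Nor does it extend to a matter model that breaks time reversal
explicitly, such as that of the asymmetric bounce of Ref.~\cite{KWasym}.

\section{Role of the finite-order condition}
\label{sec:sharp}

The condition can fail in two ways. In each case, we give a smooth solution
that is not a pull-back.

First, let the lapse have a zero of infinite order. Take two data sets
$(h,K_\pm,\rho,u)$ on a compact $\Sigma$ that differ only in the extrinsic
curvature, and write their developments $\bar\Psi_\pm$ in Gaussian
coordinates. For $\pm t\ge0$, pull back $\bar\Psi_\pm$ by
\begin{equation}
\label{eq:flat}
\tau=\tau_*\exp\big(-1/t^2\big)\,,
\end{equation}
with $\tau_*>0$ small. All $t$-derivatives of the fields vanish at $t=0$,
and their values there agree. The result is a smooth solution. That smooth
components can conceal a jump of $K$ was stressed by Feng~\cite{Feng}.

For an explicit case, take radiation on $\mathbb T^3$ with $\Lambda=0$,
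$h_{ij}=\delta_{ij}$, $u=0$, $\rho=3H^2>0$, and
\begin{equation}
K_+=\operatorname{diag}(H,H,H)\,,\qquad
K_-=\operatorname{diag}(3H,H,0)\,.
\end{equation}
Both choices satisfy \eqref{eq:constraints}. The world $W_+$ is a Friedmann
universe and has zero Weyl tensor. At the defect, the Weyl tensor of $W_-$
has zero magnetic part. Its electric part is the trace-free part of
$(\tr K)K_{ij}-K_{ik}K^k{}_j$, namely $H^2\operatorname{diag}(1,1,-2)$. The
square of the Weyl tensor thus jumps from $48H^4$ to $0$, which is
impossible for a smooth pull-back.

So the extended Einstein equation and smoothness, taken alone, do
\emph{not} determine one world from the other. A restriction such as finite
order has to be part of the theory. Differentiability matters too: with
$\tau=t^2/2$ in place of \eqref{eq:flat}, the same gluing gives a metric
that is $C^1$ but not $C^2$.

Second, let the defect contain whole normal lines. For $t>-1$, the metric
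\begin{equation}
g=-x^2dt^2+(1+t)^2dx^2+dy^2+dz^2
\end{equation}
has $N=x$ and the single nonzero component $K^x{}_x=1/[x(1+t)]$. It
satisfies \eqref{eq:constraints} and \eqref{eq:p} in vacuum with
$\Lambda=0$. Since $K$ is unbounded, it is not a smooth pull-back. Here,
$\det g$ vanishes to finite order, but only in a spatial direction.

\section{Conclusion}
\label{sec:conclusion}

Defect cosmology does not depend on homogeneity or isotropy. For every
smooth solution of finite order, the field equations keep the curvature
finite and force the solution to be a pull-back of an ordinary one. The Big
Bang defect is a fold of one Cauchy development along a spacelike
hypersurface, and the other side of the Big Bang is an exact copy of ours.

Any spacelike Cauchy hypersurface can serve as the fold. The classical
equations therefore select neither the position of the defect nor the value
of the curvature on it. These must come from a theory of its origin, about
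which we have nothing to add. We have also left aside points at which the
metric has fewer than three positive eigenvalues, apart from the wormhole
throats of Appendix~\ref{app:wormhole}.

\appendix

\section{Pressureless matter}
\label{app:dust}

Take $P=0$ and $\rho>0$. Theorem~\ref{thm:finite} does not use the speed of
sound and remains valid, as does (C1)~\cite{CBbook,HadzicSpeck}. The proof
of Lemma~\ref{lem:lin} does use $c_s>0$, and we do not claim
Theorem~\ref{thm:pullback} for this case. However,
Theorem~\ref{thm:normal} has a second proof that covers it, and
Theorem~\ref{thm:worlds} then follows as before.

Near $\Sigma_0$, solve
\begin{equation}
\label{eq:HJ}
\partial_t\tau=N\sqrt{1+h^{ij}\partial_i\tau\,\partial_j\tau}\,,\qquad
\partial_ty^a=\frac{N\,h^{ij}\partial_i\tau\,\partial_jy^a}
{\sqrt{1+h^{kl}\partial_k\tau\,\partial_l\tau}}\,,
\end{equation}
with $\tau=0$ and $y=x$ at $t=0$. These first-order equations have smooth
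coefficients and are solved by the method of characteristics. On $M^\circ$,
they state that $g^{-1}(d\tau,d\tau)=-1$ and $g^{-1}(d\tau,dy^a)=0$, with
$\tau$ increasing to the future. The first equation gives $\tau$ the
form~\eqref{eq:m}, so that $T$ can be defined as before. In the smooth
coordinates $(T,y)$, the shift vanishes and the lapse is $\varepsilon T^k$.

By Theorem~\ref{thm:finite}, the data $z=(h,K,\rho,u)$ of this slicing are
smooth in $(T,y)$. For $T\ne0$, the field equations are the ordinary ones
in Gaussian coordinates. Spacelike slices are noncharacteristic for the
fluid equations, so that
\begin{equation}
\partial_\tau z=F_1[z]\,,
\end{equation}
where $F_1$ is a smooth function of $z$ and finitely many of its
$y$-derivatives. By induction,
\begin{equation}
\label{eq:jets}
\partial_\tau^{\,j}z=F_j[z]\,,\qquad j=1,2,\ldots,
\end{equation}
with functions $F_j$ of the same kind. The right-hand sides and all their
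$y$-derivatives are continuous up to $\Sigma_0$. On each side of the
defect, $z$ is therefore a smooth function of $(\tau,y)$ up to $\tau=0$.
Its Taylor coefficients in $\tau$ are fixed by the data on $\Sigma_0$, and
equal those of the development $\bar\Psi$.

Each side can thus be joined smoothly to the half of $\bar\Psi$ that has
the opposite sign of $\tau$. By (C1), the resulting solution coincides with
$\bar\Psi$ in Gaussian coordinates near $\Sigma_0$. This proves
Theorem~\ref{thm:normal} for pressureless matter.

\section{Defect wormholes}
\label{app:wormhole}

For a defect wormhole~\cite{Kwormhole,Review}, the defect is a timelike
throat. Consider a smooth vacuum solution
\begin{equation}
g=N^2d\xi^2+h_{ij}\,dx^idx^j\,,\qquad
N=\xi^k\alpha\,,\qquad \alpha|_{\xi=0}\ne0\,,
\end{equation}
where $h$ is now Lorentzian and $k$ is odd. No symmetry is assumed. We show
that the curvature is finite and that the two sides agree to all orders at
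the throat. For a real-analytic metric, they are isometric near the throat.

Equations~\eqref{eq:p} hold with $t$ replaced by $\xi$, $\sqrt h$ by
$|\det h|^{1/2}$, and $B$ by $-B$. The proof of Theorem~\ref{thm:finite}
carries over, with sign changes in the Gauss equation and the inverse
metric. Hence $K$ and the curvature are smooth at the throat.

Next, solve \eqref{eq:HJ} with $t$ replaced by $\xi$ and $h^{ij}$ by
$-h^{ij}$. This gives smooth coordinates with
\begin{equation}
g=T^{2k}dT^2+h_{ij}(T,y)\,dy^idy^j\,.
\end{equation}
The argument for \eqref{eq:jets} applies to $z=(h,K)$ and uses no
hyperbolicity. It shows that $h$ has the same Taylor series in
$\tau=\varepsilon T^{k+1}/(k+1)$ on both sides. The difference
$h(T,y)-h(-T,y)$ therefore vanishes to infinite order at $T=0$.

If the metric is real analytic, so are the coordinates $(T,y)$, and the
difference vanishes identically near the throat. For a metric that is only
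smooth, this last step would require unique continuation from a timelike
hypersurface, which we have not proved.

\end{document}
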